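# A short proof of Nickel's theorem on the minus part of the equivariant Tamagawa number conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nickel deduced the minus $p$-part of the equivariant Tamagawa number conjecture (ETNC) for a Galois CM-extension, at a non-exceptional prime $p$, from the vanishing of Iwasawa's $\mu$-invariant. We give a much shorter proof from the same two deep inputs: the equivariant Iwasawa main conjecture and the Deligne–Ribet theorem. The proof also removes Nickel's restriction on the ramification above $p$.

## 1. Introduction

Let $L/K$ be a Galois CM-extension with group $G$. Thus $K$ is totally real, $L$ is a CM-field, and complex conjugation $j$ is central in $G$. Let $M$ be the normal closure of $L$ over $\mathbb Q$. It is a CM-field, and we write $M^+$ for its maximal real subfield. Let $\mu(L,p)$ be the $\mu$-invariant of the inverse limit of the $p$-class groups in the cyclotomic $\mathbb Z_p$-extension of $L(\zeta_p)$.

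**Theorem.** *Let $p$ be an odd prime with $M\not\subseteq M^+(\zeta_p)$ and $\mu(L,p)=0$. Then the minus $p$-part of the ETNC for $(h^0(\operatorname{Spec}L),\mathbb ZG)$ holds. That is, $T\Omega(L/K,0)_p^-=0$.*

### Previous results

The main theorem of [N3] (Theorem 0.3, restated as Theorem 5.8) is this statement under one further hypothesis: $j$ must lie in the decomposition group of every wildly ramified prime above $p$. Its proof builds on [N1] and [N2].

Later work treats overlapping cases.

- Burns [B2] allows any $G$ and any odd $p$, but assumes Gross's order of vanishing conjecture as well as $\mu=0$.
- For abelian $G$, Bullach, Burns, Daoud and Seo [BBDS] give an unconditional proof. It rests on the work of Dasgupta and Kakde [DK] on the Brumer–Stark conjecture.
- Nickel [N4] uses [DK] to treat groups with abelian Sylow $p$-subgroups, under ramification restrictions but without assuming $\mu=0$.

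For general $G$, I know no proof of Nickel's theorem other than the original. This survey and the references are from memory.

### What is new

The conjecture says that a certain compact set of functions on the odd characters of $G$ contains the constant function $1$. The main conjecture supplies a member of this set and determines its values away from the trivial zeros of the truncated $L$-functions. At a trivial zero it gives only $0=0$. This is the difficulty to be overcome.

Like Nickel, we use the idea of Wiles [W], developed by Greither [Gr], of removing these zeros by twisting with characters of an auxiliary cyclic field. To undo the twist, Nickel cancels Euler factors over a noncommutative group ring.

We instead fix the function supplied by the main conjecture and estimate it at one induced character $\operatorname{Ind}\lambda$ at a time. The key point is the following.

> A place that causes a trivial zero for a *linear* character $\lambda$ is unramified in the field cut out by $\lambda$. For that field, the place can simply be left out of $S$.

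Brauer induction and compactness then finish the proof. Passing to abelian Stickelberger elements by induction is an idea taken from [N3]. Here it is applied to the whole conjecture rather than to the $L$-values alone.

The following ingredients of the original proof are no longer needed:

- the integrality theorem for non-abelian Stickelberger elements;
- noncommutative Fitting invariants;
- the strong Stark conjecture and the reduction to $p$-elementary groups;
- the cohomological triviality of ray class groups and the reformulation of the ETNC in terms of them;
- the Iwasawa theory of ray class groups;
- the concluding class number formula argument.

No result of [N1]–[N4], [B2], [BBDS] or [DK] is used. Section 2 recalls the conjecture and the results we quote. Sections 3–5 contain the proof.

## 2. The conjecture and the quoted results

Fix an odd prime $p$ and an isomorphism $\mathbb C\cong\mathbb C_p$. Let $|\cdot|$ be the absolute value of $\mathbb C_p$, with $|p|=p^{-1}$, and let $\mathcal O$ be its valuation ring. In Sections 2 and 3, $L/K$ is any Galois CM-extension with $\zeta_p\notin L$.

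Put $\Lambda=\mathbb Z_p[G]/(1+j)$. A character $\chi$ of $G$ is *odd* if $j$ acts as $-1$ on its representation $V_\chi$. Write $\check\chi$ for the contragredient, and $R^-(G)$ for the group generated by the odd characters. A *monomial odd* character is one of the form $\operatorname{Ind}_H^G\lambda$, where $j\in H$ and $\lambda$ is linear with $\lambda(j)=-1$. It need not be irreducible.

For a square matrix $A$ over $\mathbb C_p\otimes\Lambda$, let $\det_\chi(A)$ be the determinant obtained after applying the representation $V_\chi$ to its entries.

### 2.1. The conjecture

Let $S$ be a finite set of places of $K$ containing the infinite ones. Let $U_S$ be the group of $S$-units of $L$, and let $X_S$ be the group of degree-zero divisors on the places of $L$ above $S$. For odd $\chi$ we have [T, I.3.4]

$$\operatorname{ord}_{s=0}L_S(s,\check\chi)=\sum_{v\in S}\dim V_\chi^{G_v}=\dim\operatorname{Hom}_G(V_\chi,\mathbb C\otimes U_S),\tag{1}$$

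where $G_v$ is a decomposition group at $v$.

Call $S$ *admissible* if it also contains the places ramified in $L/K$. It need not contain the $p$-adic places. For admissible $S$ there is a canonical perfect complex of $\mathbb ZG$-modules, acyclic outside degrees $0$ and $1$; see [BF, §3] and [BKS, §2.2]. Its $H^0$ is $U_S$, and its $H^1$ is an extension of $X_S$ by the $S$-class group. When that class group is trivial, the complex represents Tate's canonical class. Let $\Psi_S$ be the minus part of its tensor product with $\mathbb Z_p$.

We can represent $\Psi_S$ by a complex

$$\Lambda^m\xrightarrow{\ d\ }\Lambda^m\qquad\text{in degrees }0,1,\quad m\ge1.$$

Indeed, take a representative $P^0\to P^1$ with $P^1$ free and $P^0$ of finite projective dimension. Since $\zeta_p\notin L$, the module $P^0$ is $\mathbb Z_p$-torsion-free, hence projective. Dirichlet's theorem gives $\mathbb Q_p\otimes P^0\cong\mathbb Q_p\otimes P^1$, so $P^0\cong P^1$ by Swan's theorem [CR, 32.1].

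After extending scalars to $\mathbb C_p$, the regulator $u\mapsto-\sum_w\log|u|_w\,w$ identifies $\ker d$ with $\operatorname{coker}d$. Let $\tilde d$ be an automorphism of $(\mathbb C_p\otimes\Lambda)^m$ that equals $d$ on a complement of $\ker d$ and lifts the regulator on $\ker d$. Define $a_d\in\operatorname{Hom}(R^-(G),\mathbb C_p^\times)$ by

$$a_d(\chi)=\frac{\det_\chi(\tilde d)}{L_S^*(0,\check\chi)},$$

where the star denotes the leading coefficient. We shall never have to compute a regulator, because (1) gives

$$a_d(\chi)=\frac{\det_\chi(d)}{L_S(0,\check\chi)}\qquad\text{whenever }L_S(0,\check\chi)\ne0.\tag{2}$$

Let $\operatorname{Det}(\Lambda^\times)$ be the group of functions $\chi\mapsto\det_\chi(u)$ with $u\in\Lambda^\times$. The usual Hom-description reads

$$K_0(\Lambda,\mathbb Q_p)\hookrightarrow K_0(\Lambda,\mathbb C_p)=\operatorname{Hom}(R^-(G),\mathbb C_p^\times)/\operatorname{Det}(\Lambda^\times).$$

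By the definition of $T\Omega$ in [B1, §2.1], the class of $a_d$ is $T\Omega(L/K,0)_p^-$, up to sign and a duality involution. We use three standard formal properties.

**(A) Independence of choices** [B1, §2.1]. For each admissible $S$, the functions $a_d$ attached to all representatives of $\Psi_S$ form one coset $\Omega(L/K)$ of $\operatorname{Det}(\Lambda^\times)$. This coset does not depend on $S$. Thus

$$T\Omega(L/K,0)_p^-=0\iff 1\in\Omega(L/K).$$

Independence of $S$ is often stated only for sets with trivial $S$-class group, but that case implies the general one. Adding a place $v$ to $S$ gives an exact triangle [BKS, §2.2]

$$\Psi_S\to\Psi_{S\cup\{v\}}\to[\Lambda\xrightarrow{1-\mathrm{Fr}_v^{-1}}\Lambda].$$

On cohomology, the second arrow takes valuations and divisor components above $v$. So the new $d$ and $\tilde d$ can be taken block triangular, and $a_d$ is multiplied by a function that depends on $v$ but not on $S$. Taking a set $S\not\ni v$ with trivial $S$-class group shows that this function lies in $\operatorname{Det}(\Lambda^\times)$.

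**(B) Functoriality** [B1, Proposition 2.1.4]. Let $a\in\Omega(L/K)$. If $j\in H\le G$, then $a\circ\operatorname{Ind}_H^G\in\Omega(L/L^H)$. If $N\trianglelefteq G$ and $j\notin N$, then $a\circ\operatorname{Inf}_{G/N}^G\in\Omega(L^N/K)$.

**(C) Galois cohomology.** Write $R\Gamma_S$ for Galois cohomology with ramification restricted to $S$. If $S$ is admissible and contains the $p$-adic places, then

$$\Psi_S[-1]\cong R\Gamma_S(L,\mathbb Z_p(1))^-.$$

This is [BF, §3] combined with Artin–Verdier duality. The archimedean terms have trivial minus part.

### 2.2. The arithmetic inputs

Write the cyclotomic character as $\kappa=\omega\langle\kappa\rangle$, where $\omega$ is the Teichmüller character.

**(DR) Deligne–Ribet and Cassou-Noguès** [DR], [CN]. Let $G$ be abelian and $S$ admissible. Define $\theta_S\in\mathbb C[G]$ by $\chi(\theta_S)=L_S(0,\chi^{-1})$ for all linear $\chi$. Then $w_L\theta_S\in\mathbb Z[G]$, where $w_L$ is the number of roots of unity in $L$. Since $\zeta_p\notin L$, it follows that $\theta_S\in\mathbb Z_p[G]$.

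When $S$ contains the $p$-adic places, the same work provides the $p$-adic $L$-functions $L_{p,S}(s,\eta)$ of totally even Artin characters $\eta$; see [Gb]. They are invariant under induction. For linear $\eta$ they are continuous at $0$, with value $L_S(0,\eta\omega^{-1})$. Hence, for arbitrary $G$,

$$\lim_{s\to0}L_{p,S}(s,\rho\omega)=L_S(0,\rho)\qquad\text{for monomial odd }\rho.\tag{3}$$

Now let $R$ be the Iwasawa algebra of a one-dimensional compact $p$-adic Lie group, or a direct factor of one. Let $Q(R)$ be its total ring of fractions. The kernel of the boundary map $\partial:K_1(Q(R))\to K_0(R,Q(R))$ is the image of $R^\times$. A complex $R^m\xrightarrow{A}R^m$ in degrees $-2,-1$ with torsion cohomology has class $-\partial[A]$. Elements of $K_1(Q(R))$ are evaluated at representations by taking determinants. We write $\vee$ for the Pontryagin dual, and all duals carry the contragredient action.

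**(MC) The main conjecture** (Ritter–Weiss [RW], Kakde [K]; see [JN, §4] for this formulation). Suppose that $\mu(L,p)=0$, and let $S$ be admissible and contain the $p$-adic places. Put $\mathcal L=L(\mu_{p^\infty})$ and $R=\mathbb Z_p[[\operatorname{Gal}(\mathcal L^+/K)]]$. Then

$$\mathcal C=R\Gamma_S(\mathcal L^+,\mathbb Q_p/\mathbb Z_p)^\vee$$

is a perfect complex of $R$-modules with torsion cohomology. There is $z\in K_1(Q(R))$ such that $\partial z=-[\mathcal C]$ and

$$z(\eta\langle\kappa\rangle^{1-s})=L_{p,S}(s,\eta)$$

for each Artin character $\eta$ of $\operatorname{Gal}(\mathcal L^+/K)$ and all but finitely many $s\in\mathbb Z_p$.

Finally, we use Iwasawa's theorem [I] that the vanishing of the cyclotomic $\mu$-invariant passes to finite Galois $p$-extensions.

## 3. Away from the trivial zeros

We first specialise (MC) at $s=0$.

**Lemma 1.** *Suppose that $\zeta_p\notin L$ and $\mu(L,p)=0$. Let $S$ be admissible and contain the $p$-adic places. Then there is $a\in\Omega(L/K)$ such that $a(\rho)=1$ for every monomial odd $\rho$ with $L_S(0,\check\rho)\ne0$.*

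*Proof.* Let $L_\infty$ be the cyclotomic $\mathbb Z_p$-extension of $L$, and put

$$\Lambda_\infty=\mathbb Z_p[[\operatorname{Gal}(L_\infty/K)]]/(1+j),\qquad \mathcal D=\bigl(R\Gamma_S(L_\infty,\mu_{p^\infty})^\vee\bigr)^-.$$

The twist $g\mapsto\kappa(g)g$ identifies $R$ with $\mathbb Z_p[[\operatorname{Gal}(\mathcal L/K)]]/(1+j)$. It carries $\mathcal C$ to $\mathcal C(-1)=(R\Gamma_S(\mathcal L,\mu_{p^\infty})^\vee)^-$. Since $[\mathcal L:L_\infty]$ is prime to $p$, the ring $\Lambda_\infty$ is a direct factor of the twisted ring, and $\mathcal D$ is the corresponding summand of $\mathcal C(-1)$. So the image $\xi\in K_1(Q(\Lambda_\infty))$ of $z$ satisfies

$$\partial\xi=-[\mathcal D],\qquad \xi(\chi\langle\kappa\rangle^{-s})=L_{p,S}(s,\chi\omega)\tag{4}$$

for each odd character $\chi$ of $G$ and almost all $s$.

By Hochschild–Serre and (C),

$$\Lambda\otimes^{\mathbf L}_{\Lambda_\infty}\mathcal D\cong\bigl(R\Gamma_S(L,\mu_{p^\infty})^\vee\bigr)^-\cong R\operatorname{Hom}_{\mathbb Z_p}(\Psi_S[-1],\mathbb Z_p).\tag{5}$$

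The right side is represented by two free modules of equal rank in degrees $-2,-1$.

The same is then true of $\mathcal D$. To see this, represent $\mathcal D$ by a minimal complex of finitely generated projectives, meaning one whose differentials vanish modulo the radical. Its reduction to $\Lambda$ is again minimal, so by (5) it consists of two isomorphic terms in degrees $-2,-1$. The kernel of $\Lambda_\infty\to\Lambda$ lies in the radical, so projectives are determined by their reductions. After adding a contractible complex, we therefore have

$$\mathcal D\cong[\Lambda_\infty^m\xrightarrow{\ A\ }\Lambda_\infty^m].$$

Now $\partial[A]=-[\mathcal D]=\partial\xi$, so $[A]$ and $\xi$ differ by a unit of $\Lambda_\infty$. Changing the basis of one term, we may assume that $[A]=\xi$. Let $\bar A$ be the image of $A$ over $\Lambda$. Letting $s\to0$ in (4) and using (3), we get

$$\det\nolimits_\rho(\bar A)=L_S(0,\rho)\qquad\text{for every monomial odd }\rho.$$

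By (5), the $\mathbb Z_p$-dual $d$ of $\bar A$ represents $\Psi_S$. It satisfies $\det_\rho(d)=\det_{\check\rho}(\bar A)=L_S(0,\check\rho)$. By (2), the function $a=a_d$ has the required property. ∎

## 4. An auxiliary prime

From now on, $L/K$ and $p$ satisfy the hypotheses of the Theorem. Then $\zeta_p\notin L$, since otherwise $M=M^+(\zeta_p)$. Let $\mathcal P$ consist of $p$ and the rational primes ramified in $L$. The next lemma is a variant of [Gr, Proposition 4.1].

**Lemma 2.** *For every $N\ge1$ there is a prime $r\notin\mathcal P$ such that:*

1. *$r\equiv1\pmod{p^N}$;*
2. *the Frobenius of $r$ in $\operatorname{Gal}(M/\mathbb Q)$ is complex conjugation;*
3. *no $\ell\in\mathcal P$ is a $p$-th power modulo $r$.*

*Proof.* Put $B_0=M^+(\mu_{p^N})$ and $B=B_0(\ell^{1/p}:\ell\in\mathcal P)$. If $x\in\mathbb Q^\times$ is not a $p$-th power, then $\mathbb Q(x^{1/p})$ has both real and complex places. It therefore does not embed in the CM-field $B_0$. So the primes of $\mathcal P$ are independent in $B_0^\times/B_0^{\times p}$. By Kummer theory, some $\sigma\in\operatorname{Gal}(B/B_0)$ moves every $p$-th root of every $\ell\in\mathcal P$.

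The degree $[B:M^+(\zeta_p)]$ is odd, whereas $M(\zeta_p)/M^+(\zeta_p)$ is quadratic by hypothesis. Hence $M\cap B=M^+$, and $\sigma$ extends to an automorphism of $MB$ that is complex conjugation on $M$. By Chebotarev's theorem, this automorphism is a Frobenius element of some prime $r\notin\mathcal P$ in $MB/\mathbb Q$. This prime has all three properties. ∎

## 5. Proof of the Theorem

Write $L(s,\chi)$ for the Artin $L$-function with no finite Euler factor removed. By (1), $L(0,\chi)\ne0$ for odd $\chi$. For each $n\ge1$, we shall construct $a_n\in\Omega(L/K)$ such that

$$|a_n(\rho)-1|\le p^{-n}\,|L(0,\check\rho)|^{-1}\qquad\text{for every monomial odd character }\rho\text{ of }G.\tag{6}$$

**Step 1: the auxiliary field.** Let $p^e$ be the exact power of $p$ dividing $[M:\mathbb Q]$. Take $r$ from Lemma 2 with $N=n+e$. Let $k$ be the subfield of $\mathbb Q(\zeta_r)$ of degree $p^N$; it is totally real. Put $C=\operatorname{Gal}(k/\mathbb Q)$, and let $C_0\le C$ be the subgroup of order $p^n$.

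The prime $r$ is totally ramified in $k$ and unramified in $L$. So $L'=Lk$ is a Galois CM-extension of $K$ with group $G\times C$. Since $L'/L$ is a $p$-extension, we have $\zeta_p\notin L'$, and Iwasawa's theorem gives $\mu(L',p)=0$.

Let $S$ be the set of places of $K$ above $\mathcal P\cup\{r,\infty\}$. It is admissible for $L'/K$. We claim that *the decomposition group in $G\times C$ of every finite place in $S$ contains $C_0$.*

Above $r$, the inertia group is $C$. For $\ell\in\mathcal P$, the Frobenius $\mathrm{Fr}_\ell$ generates $C$ by Lemma 2(3). A prime of $L$ above $\ell$ has residue degree $t$ dividing $[M:\mathbb Q]$. Its Frobenius in $\operatorname{Gal}(L'/L)=C$ is $\mathrm{Fr}_\ell^{\,t}$, which generates a subgroup of index at most $p^e$. This proves the claim.

**Step 2: the choice of $a_n$.** Apply Lemma 1 to $L'/K$ and $S$ to obtain $a\in\Omega(L'/K)$. Put

$$a_n=a\circ\operatorname{Inf}_G^{G\times C}.$$

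By (B), $a_n\in\Omega(L/K)$.

To prove (6), fix a monomial odd character $\rho=\operatorname{Ind}_H^G\lambda$. For every linear character $\psi$ of $C$, the character $\rho\psi=\operatorname{Ind}_{H\times C}^{G\times C}(\lambda\psi)$ is monomial odd.

Suppose that $\psi|_{C_0}\ne1$. Then the decomposition group of each place in $S$ contains an element acting on $V_{\rho\psi}$ as a scalar other than $1$. At an infinite place this is $j$, and at a finite place it is a generator of $C_0$. By (1) there is no trivial zero, so Lemma 1 gives

$$a(\rho\psi)=1\qquad\text{whenever }\psi|_{C_0}\ne1.\tag{7}$$

**Step 3: a formula valid for every $\psi$.** Put $F=L^H$, $E=L^{\ker\lambda}$ and $\bar H=H/\ker\lambda$. Then $Ek/F$ is an abelian CM-extension with group $\bar H\times C$, and $\zeta_p\notin Ek$. By Lemma 2(2), $r$ splits completely in $F$, and each place of $F$ above $r$ has Frobenius $j$ in $\bar H$.

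Let $\Sigma$ consist of the infinite places of $F$, the places above $r$, and the places ramified in $E/F$. This set is admissible for $Ek/F$. For **every** $\psi$, including $\psi=1$, the character $\lambda\psi$ is nontrivial on the decomposition group of each $v\in\Sigma$:

- If $v$ is infinite, that group is $\langle j\rangle\times1$, and $\lambda(j)=-1$.
- If $v\mid r$, that group is $\langle j\rangle\times C$, which again contains $j$.
- If $v$ is finite and ramified in $E/F$, its inertia group is a nontrivial subgroup of $\bar H\times1$, and $\lambda$ is faithful on $\bar H$.

Thus $L_\Sigma(0,(\lambda\psi)^{-1})\ne0$ for all $\psi$, by (1).

By (B), the function $a\circ\operatorname{Ind}_{H\times C}^{G\times C}\circ\operatorname{Inf}_{\bar H\times C}^{H\times C}$ lies in $\Omega(Ek/F)$. By (A), it equals $a_d$ for some matrix $d$ representing the complex $\Psi_\Sigma$ of $Ek/F$. The entries of $d$ lie in the commutative ring $\mathbb Z_p[\bar H\times C]/(1+j)$. By (DR), the Stickelberger element $\theta_\Sigma$ of $Ek/F$ lies in $\mathbb Z_p[\bar H\times C]$.

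Let $f,\theta\in\mathcal O[C]$ be the images of $\det d$ and $\theta_\Sigma$ under $(h,c)\mapsto\lambda(h)c$. Then (2) gives

$$a(\rho\psi)=\frac{\psi(f)}{\psi(\theta)}\qquad\text{for every }\psi.\tag{8}$$

Let $\varepsilon:\mathcal O[C]\to\mathcal O$ be the augmentation. Each of the $[F:\mathbb Q]$ places above $r$ has Euler factor $1-\lambda(j)^{-1}=2$ at $s=0$. At the other finite places of $\Sigma$, the character $\lambda$ is ramified and the Euler factor is $1$. Hence

$$\varepsilon(\theta)=L_\Sigma(0,\lambda^{-1})=2^{[F:\mathbb Q]}L(0,\check\rho).\tag{9}$$

**Step 4: the congruence.** By (7) and (8), $\psi(f-\theta)=0$ whenever $\psi|_{C_0}\ne1$. So for $c\in C_0$, every character of $C$ kills $(c-1)(f-\theta)$, and this element is therefore zero. Thus the coefficients of $f-\theta$ are constant on the cosets of $C_0$. They lie in $\mathcal O$, and each coset has $p^n$ elements, so

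$$\varepsilon(f-\theta)\in p^n\mathcal O.$$

Taking $\psi=1$ in (8) gives

$$a_n(\rho)-1=\frac{\varepsilon(f-\theta)}{\varepsilon(\theta)}.$$

Since $p$ is odd, (9) now yields (6). The function $a_n$ was chosen before $\rho$, so (6) holds for all monomial odd $\rho$ simultaneously.

**Step 5: passage to the limit.** The monomial odd characters generate $R^-(G)$. Indeed, Brauer's theorem writes any odd character as an integer combination of characters $\operatorname{Ind}_H^G\lambda$ with $\lambda$ linear. If $j\notin H$, then $\operatorname{Ind}_H^{H\times\langle j\rangle}\lambda$ is a sum of two linear characters. We may therefore assume that every $H$ contains $j$. Each term is then even or odd, and the even terms cancel.

By (6), it follows that $a_n(\chi)\to1$ for every irreducible odd $\chi$. The set $\Omega(L/K)$ is a translate of a continuous image of the compact group $\Lambda^\times$, so it is closed under pointwise limits. Hence $1\in\Omega(L/K)$, and (A) gives

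$$T\Omega(L/K,0)_p^-=0.\qquad∎$$
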